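# A max-flow min-cut proof that successive decoding is optimal in compress-and-forward relaying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Xie's main theorem says that, in compress-and-forward with any number of relays, decoding the compressions before the message achieves the same optimal rate as decoding them jointly. We give one short proof for both its forward-decoding and its noisy-network-coding version. We erase each compression at random and keep as much as successive decoding allows; the union of the tight constraints then certifies that no rate was lost. The theorem also asserts that every optimal compression supports successive decoding. We show that this is false as stated, and prove it under a nondegeneracy condition that holds for every channel with positive transition probabilities.

## 1. Known results and what is new

For one relay, the equality of the two optimal rates is in El Gamal and Kim [2, Appendix 16C]. Their proof replaces the compression by a randomly erased copy.

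Wu and Xie [1] treat $n$ relays. Their Theorem 2.3 concerns forward decoding. Their Theorem 2.6 compares successive backward decoding with noisy network coding [3]. Each theorem makes two assertions:

- **Equality:** the optimal joint and successive rates coincide.
- **Necessity:** every distribution attaining the optimal joint rate supports successive decoding.

Each proof uses four lemmas, a four-step analysis of a largest decodable set, and an erasure perturbation of an optimizer. Equality is deduced from necessity.

The simplest later proof I know is that of Zhou, Xu, Yu and Chen [4, Theorem 2], who offer it as a simplification of [1]. In the manner of Courtade and Weissman [5], they use submodular optimization to describe the extreme points of a polyhedron of link capacities. They then dominate each extreme point by a successive scheme, with time sharing allowed. Estella Aguerri, Zaidi, Caire and Shamai [6] extend the result to arbitrarily correlated relay observations. Both papers assume noiseless digital links from the relays to the destination. They do not cover Theorem 2.6, where relays can help one another, and they do not prove necessity.

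**What is new.**

1. We prove equality in both theorems, for every channel, by one direct construction. It uses the chain rule, data processing and submodularity of entropy. It needs no decodable-set lemmas, extreme points, ordering of the relays or time-sharing variable, and it does not assume that an optimizer exists.
2. We give a one-relay counterexample to necessity as printed, and prove a corrected statement. Since [1] deduces equality from necessity, our proof also closes a gap in its proof of equality.
3. The entropy identity behind our proof also gives a short proof of [1, Theorem 2.8], on which relays are worth decoding.

The ingredients are classical. Erasures come from [1, 2], and submodularity was used for this problem in [4]. Taking the union of the tight sets of a maximal feasible vector is a standard polymatroid argument [7]. The new step is to apply that argument to the erasure probabilities themselves.

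The theorems in question compare single-letter rate formulas. We neither use nor reprove the coding theorems that make these rates achievable; see [1, 3] and the simplifications in [8, 9].

## 2. Statement

Let $N=\{1,\dots,n\}$ be the set of relays, and let $w(y,y_N\mid x,x_N)$ be a channel with finite alphabets. The source sends $X$, the destination receives $Y$, and relay $i$ sends $X_i$ and receives $Y_i$. A *cut* is a set $S\subseteq N$, and $S^c=N\setminus S$.

A *design* $P$ is a distribution
$$p(x)\prod_{i\in N}p(x_i)\,p(\hat y_i\mid x_i,y_i),$$
with arbitrary finite alphabets for the compressions $\hat Y_i$. Thus the inputs are independent, and given $(X_i,Y_i)$, the compression $\hat Y_i$ is independent of all other variables. We call the latter the *Markov property*. In the forward case, a design also includes rates $R_i\ge0$ with $\sum_{i\in S}R_i\le I(X_S;Y\mid X_{S^c})$ for all $S$.

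To treat both cases together, put
$$
C(S)=\begin{cases}\sum_{i\in S}R_i&\text{(forward)},\\ I(X_S;\hat Y_{S^c},Y\mid X_{S^c})&\text{(backward)},\end{cases}
$$
and define
$$
\begin{aligned}
J(S)&=C(S)-I(Y_S;\hat Y_S\mid X_N,Y,\hat Y_{S^c}),\\
F(S)&=I(X;\hat Y_N,Y\mid X_N)+J(S),\\
\pi(S)&=I(Y_S;\hat Y_S\mid X,X_N,Y,\hat Y_{S^c}).
\end{aligned}
$$
The *penalty* $\pi(S)$ is the rate that the relays in $S$ spend describing noise. By the Markov property and the chain rule, the term subtracted in $J(S)$ equals $I(X;\hat Y_S\mid X_N,Y,\hat Y_{S^c})+\pi(S)$. Hence
$$
F(S)=C(S)+I(X;\hat Y_{S^c},Y\mid X_N)-\pi(S).\tag{1}
$$
In the backward case this is the noisy-network-coding expression $I(X,X_S;\hat Y_{S^c},Y\mid X_{S^c})-\pi(S)$.

The *joint-decoding rate* of $P$ is $R(P)=\min_S F(S)$. A set attaining this minimum is a *minimum cut*.

The design is *successive* if $J(S)\ge0$ for all $S$. Since $J(\emptyset)=0$, this says exactly that $\emptyset$ is a minimum cut. In that case $R(P)$ equals the successive-decoding rate $I(X;\hat Y_N,Y\mid X_N)$. Let
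$$
R^*_{\rm joint}=\sup_P R(P),\qquad R^*_{\rm succ}=\sup_{P\text{ successive}}R(P).
$$
In [1] these are $R^*_{\rm C/F/J}$ and $R^*_{\rm C/F/S}$ in the forward case, and $R^*_{\rm R/U/J}$ and $R^*_{\rm C/B/S}$ in the backward case.

Call the channel *noisy* if each relay $i$ has an output letter $o_i$ such that any positive value of $w(y,y_N\mid x,x_N)$ stays positive when $y_i$ is replaced by $o_i$. Every channel with positive transition probabilities is noisy. So is every channel in which each relay's observation is independently erased with positive probability.

**Theorem 1.** *The following hold in both the forward and the backward case.*

**(a) Equality.** *For every design $P$ there is a successive design $P'$ with $R(P')\ge R(P)$. It has the same input distribution and, in the forward case, the same rates $R_i$. Hence $R^*_{\rm joint}=R^*_{\rm succ}$.*

**(b) Necessity, in general.** *Every design $P$ has a smallest minimum cut $A$, which is empty exactly when $P$ is successive. If $R(P)=R^*_{\rm joint}$, then $\pi(A)=0$.*

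**(c) Necessity, for noisy channels.** *If the channel is noisy and $R(P)=R^*_{\rm joint}$, then $P$ is successive.*

The necessity assertion of [1] is (b) with "$A=\emptyset$" in place of "$\pi(A)=0$". Section 4 shows that this stronger form is false.

## 3. Proof

### An entropy identity

Use the following notation.

| | $U_i$ | $Z$ | $c_i$ |
|---|---|---|---|
| forward | $\hat Y_i$ | $(X_N,Y)$ | $R_i+H(\hat Y_i\mid X_i,Y_i)$ |
| backward | $(X_i,\hat Y_i)$ | $Y$ | $H(X_i)+H(\hat Y_i\mid X_i,Y_i)$ |

By the Markov property, the term subtracted in $J(S)$ is
$$H(\hat Y_S\mid X_N,Y,\hat Y_{S^c})-\sum_{i\in S}H(\hat Y_i\mid X_i,Y_i).$$
In the backward case, independence of the inputs gives $C(S)=\sum_{i\in S}H(X_i)-H(X_S\mid U_{S^c},Y)$. So in both cases
$$
J(S)=\sum_{i\in S}c_i-H(U_S\mid U_{S^c},Z).\tag{2}
$$

### Three observations

For $t\in[0,1]^n$, form a design $P_t$ from $P$ as follows. Each relay $i$ independently keeps $\hat Y_i$ with probability $t_i$, and otherwise replaces it by a new symbol $*$. The inputs and the rates $R_i$ are unchanged. Let $E$ be the random set of relays that erase. A subscript $t$ denotes a quantity computed for $P_t$; all such quantities are continuous in $t$.

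**(A)** *The minimum cuts of any design are closed under union and intersection.*

By (2), $F(S)$ equals $\sum_{i\in S}c_i+H(U_{S^c},Z)$ plus a constant. Entropy is submodular, so
$$F(S\cup T)+F(S\cap T)\le F(S)+F(T).$$
If both terms on the right equal $\min F$, then so do both terms on the left.

**(B)** *If $i\notin S$, raising $t_i$ does not decrease $J_t(S)$.*

In (2), $t_i$ affects only the conditioning variable $U_i$. Its version for a smaller $t_i$ is obtained by further erasing its version for a larger $t_i$. The claim follows by data processing.

**(C)** *If $t_i=1$ for all $i\notin S$, then $F_t(S)=F(S)+\mathbb E\,\pi(E)\ge F(S)$.*

In (1), only the penalty changes. The set $E\subseteq S$ is independent of the original variables and can be read off the erased compressions. Therefore
$$
\pi_t(S)=\sum_{B\subseteq S}\Pr(E=B)\;I(Y_S;\hat Y_{S\setminus B}\mid X,X_N,Y,\hat Y_{S^c}).
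$$
By the chain rule and the Markov property, the mutual information in this sum is $\pi(S)-\pi(B)$.

### Proof of (a)

The set of $t$ for which $P_t$ is successive is compact. It contains $0$, because $J_0(S)=C_0(S)\ge0$. Choose $t$ in this set with $\sum_i t_i$ largest.

The minimum cuts of $P_t$ are the sets $S$ with $J_t(S)=0$. By (A), their union $T$ is a minimum cut of $P_t$.

Every $i\notin T$ has $t_i=1$. Otherwise we could raise $t_i$ slightly: the constraints $J_t(S)\ge0$ with $i\in S$ are strict, and those with $i\notin S$ are preserved by (B). So (C) applies to $T$, and
$$
R(P_t)=F_t(T)\ge F(T)\ge R(P).\qquad\blacksquare
$$

This is the pattern of the max-flow min-cut theorem: a flow that cannot be increased saturates a cut, so its value is at least that of a minimum cut.

### Proof of (b)

By (A), the intersection $A$ of all minimum cuts of $P$ is a minimum cut. It is empty exactly when $\emptyset$ is a minimum cut, that is, when $P$ is successive.

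Suppose $\pi(A)>0$. We use the perturbation of [1]: put $t_i=1-\varepsilon$ on $A$ and $t_i=1$ elsewhere. Every minimum cut $S$ of $P$ contains $A$, so (C) gives
$$F_t(S)\ge F(S)+\varepsilon^{|A|}\pi(A)>R(P).$$
For small $\varepsilon>0$, every other cut has $F_t(S)>R(P)$ by continuity. Thus $R(P_t)>R(P)$, and $P$ is not optimal. $\blacksquare$

### Proof of (c)

By (b), $\pi(A)=0$. Take any value $(x,x_N,y,y_N,\hat y_{A^c})$ of positive probability. Since the channel is noisy, its probability stays positive when $y_A$ is replaced by $o_A$. As $\pi(A)=0$, this replacement does not change the conditional law of $\hat Y_A$:
$$p(\hat y_A\mid x_A,y_A)=p(\hat y_A\mid x_A,o_A).$$
So, given $X_A$, the vector $\hat Y_A$ is independent of all other variables. Hence $J(A)=C(A)\ge0$. Since $A$ minimizes $J$, the design is successive. $\blacksquare$

## 4. Necessity fails without a hypothesis

Take one relay, with
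$$X\in\{0,1\}^2,\qquad X_1\in\{0,1\},\qquad Y_1=X,\qquad Y=X_1.$$
In both the forward and the backward case, (1) shows that every design satisfies
$$R(P)\le F(\{1\})\le I(X_1;Y)+I(X;Y\mid X_1)\le 1\text{ bit}.$$
Now take uniform inputs, $\hat Y_1=Y_1$ and, in the forward case, $R_1=1$. Then
$$F(\emptyset)=2,\qquad J(\{1\})=1-2=-1,\qquad F(\{1\})=1.$$
This design is optimal and is not successive. No other choice of $R_1$ makes the distribution successive, since that would need $R_1\ge2$ while $R_1\le I(X_1;Y)=1$.

This refutes the necessity assertions of [1, Theorems 2.3 and 2.6] as printed. The gap is in step ii) of each proof there, which needs erasure to increase the value of every minimum cut strictly. By (C), the increase is exactly $\mathbb E\,\pi(E)$, which is zero here.

Theorem 1(a) still applies. It selects $t_1=1/2$, which gives a successive design of rate $1$.

## 5. Which relays are worth decoding

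This section is not needed for Theorem 1. It shows that identity (2) also replaces the four further lemmas used for [1, Theorem 2.8]. Hou and Kramer [9] extend the notion of an optimal decodable set to several sources.

Fix a design in the backward case. For $S\subseteq M\subseteq N$, define
$$
\begin{aligned}
K_M(S)&=I(X_S;\hat Y_{M\setminus S},Y\mid X,X_{M\setminus S})-I(Y_S;\hat Y_S\mid X,X_M,Y,\hat Y_{M\setminus S}),\\
\rho(M)&=\min_{S\subseteq M}\big[\,I(X;\hat Y_{M\setminus S},Y\mid X_{M\setminus S})+K_M(S)\,\big].
\end{aligned}
$$
By the chain rule, $\rho(M)$ is the noisy-network-coding rate when the relays outside $M$ are treated as noise.

**Theorem 2** ([1, Theorem 2.8]). *There is a largest set $D$ with $K_D(S)>0$ for all nonempty $S\subseteq D$. There is a largest set $D'$ with $K_{D'}(S)\ge0$ for all $S\subseteq D'$. Both maximize $\rho$, and every maximizer of $\rho$ is contained in $D'$.*

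*Proof.* Put
$$k(T)=H(U_T,Y\mid X)-\sum_{i\in T}c_i,\qquad g(T)=k(T)+I(X;U_T,Y).$$
The function $k$ is submodular, and $g-k$ is nondecreasing. The derivation of (2), with $M$ in place of $N$ and conditioned on $X$, gives
$$K_M(S)=k(M\setminus S)-k(M),\qquad\text{so}\qquad \rho(M)=\min_{T\subseteq M}g(T)-k(M).\tag{3}$$

As in (A), $k$ has a smallest minimizer $D$ and a largest minimizer $D'$. By (3), they satisfy the strict and the weak condition respectively. For any $M$, submodularity gives
$$K_M(M\setminus D)=k(M\cap D)-k(M)\le k(D)-k(M\cup D)\le0.$$
If $M$ satisfies the strict condition, this forces $M\subseteq D$. If $M$ satisfies the weak condition, it forces $M\cup D$ to minimize $k$, so $M\subseteq D'$. Thus $D$ and $D'$ are the required largest sets.

Finally, let $T$ minimize $g$ over all subsets of $N$. For every $M$,
$$\rho(M)\le g(T\cap M)-k(M)\le g(T)-k(T\cup M)\le\min g-\min k.$$
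The middle step uses submodularity of $k$ and monotonicity of $g-k$. The last step is strict if $M\not\subseteq D'$. On the other hand, (3) gives $\rho(M)\ge\min g-\min k$ for $M=D$ and for $M=D'$. $\blacksquare$
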